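\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Cotangent bundles of Enriques surfaces]{Cotangent bundles of Enriques
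  surfaces -- Restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the cotangent bundle of a complex Enriques surface is semistable
  on the general member of every ample, base point free complete linear system.
  This answers a question of Faro. If the system is very ample of degree at
  least twelve, the restriction is shown to be stable.

  We also determine the ample, base point free systems whose general members
  preserve semistability for all rank-two bundles of even degree. They are
  exactly the very ample ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about semistable sheaves proceed by restriction to a curve. The
theorem of Mehta and Ramanathan \cite{MR82} permits this for general complete
intersection curves of sufficiently large degree, and Flenner \cite{Fle84} made
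the degree effective. For curves of small degree, semistability can be lost.
Whether this happens for the cotangent bundle depends on the geometry of the
polarised variety.

For K3 surfaces, Dutta and Huybrechts showed that no multiple of the polarisation
is needed: the cotangent bundle is semistable on the general curve of every
ample, base point free system \cite[Thm.~2.1]{DH22}. For an Enriques surface with
polarisation $H$, two cases of the corresponding statement were known. Hein's
restriction theorem \cite[Thm.~2.8]{Hei06} applies if $H^2 \geq 48$, and Faro
treated very general Enriques surfaces \cite[Thm.~2.6]{Far26}. Faro observed that
the numerical estimates of the K3 case do not carry over, and asked whether the
statement holds for every Enriques surface and every ample, globally generated
line bundle \cite[Rem.~2.18, Question~2.19]{Far26}. We show that it does.

\begin{thm}[Semistability of the restricted cotangent bundle]\label{thm:main}
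  Let $S$ be a complex Enriques surface and $H$ an ample, globally generated line
  bundle on $S$. If $C \in |H|$ is general, then $\Omega^1_S|_C$ is semistable.
\end{thm}

The proof covers all values of $H^2$ and uses neither of the two known cases.

\subsection*{Outline of the paper}

Sections~\ref{sec:enriques} and \ref{sec:kernel} contain preparations on Enriques
surfaces and on curves, respectively. The remaining sections are organised as
follows.

\subsubsection*{Restriction of rank-two bundles}

Like Dutta and Huybrechts, we use the method of Grauert and M\"ulich \cite{GM75}
and differentiate a destabilising subbundle as the curve moves. This produces a
rank-one quotient of the kernel bundle of $H|_C$. On an Enriques surface, the
slope of the kernel bundle is too small to exclude such quotients, so we classify
them instead. In Section~\ref{sec:restriction} this leads to a restriction
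theorem that involves no bound on the discriminant.

\begin{thm}[Restriction theorem in rank two]\label{thm:ranktwo}
  Let $S$ and $H$ be as in Theorem~\ref{thm:main}. The following are equivalent.
  \begin{enumerate}
  \item The line bundle $H$ is very ample.
  \item For every $H$-semistable rank-two bundle $\sE$ with $c_1(\sE)\cdot H$
    even, the restriction of $\sE$ to a general member of $|H|$ is semistable.
  \end{enumerate}
\end{thm}

\subsubsection*{Semistability of the cotangent bundle}

If $H$ is not very ample, Theorem~\ref{thm:main} must therefore use special
properties of $\Omega^1_S$. Two of them enter in Section~\ref{sec:semistable}.
The first is arithmetic: $K_S$ does not become divisible by two in $\Pic(S)$ when
a curve of degree two is added. The second is geometric: the tangent bundle
contains no invertible subsheaf of positive degree on the half-fibres that we
need, even when these are singular.

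\subsubsection*{Stability}

In Section~\ref{sec:stable} we combine the same method with the contact structure
on the projectivised tangent bundle, in order to exclude subbundles of degree
zero.

\begin{thm}[Stability of the restricted cotangent bundle]\label{thm:stable}
  Let $S$ be a complex Enriques surface and $H$ a very ample line bundle with
  $H^2 \geq 12$. If $C \in |H|$ is general, then $\Omega^1_S|_C$ is stable.
\end{thm}

We do not know whether stability also holds if $H^2 = 10$, or if $H$ is not very
ample.

\subsubsection*{Conventions}

We work over $\mathbb C$. Stability always means slope stability. Projectivised
vector bundles parametrise lines, and $\Pic(S)$ is written additively.

\section{Linear systems on Enriques surfaces}\label{sec:enriques}

\subsection{Setting and known results}

The following notation is used in every section except Section~\ref{sec:kernel}.

\begin{setting}\label{set}
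  Let $S$ be an Enriques surface and $H$ an ample, globally generated line
  bundle. Write $H^2 = 2g-2$. Then $h^0(S,H) = g$, the morphism $f \colon S \to
  \bP^{g-1}$ defined by $|H|$ is finite, and $g \geq 3$. The \emph{degree} of a
  divisor $D$ is $H\cdot D$. A subscheme of length two is called \emph{collapsed}
  if it lies in a fibre of $f$.

  A smooth member $C \in |H|$ has genus $g$. Since $H^1(S,\sO_S) = 0$, every
  section of $H|_C$ extends to $S$, and $h^0(C,H|_C) = g-1$.
\end{setting}

For a class $B \in \Pic(S)$ with $B^2 > 0$, set
$$
\phi(B) := \min \bigl\{ |B\cdot E| \,:\, E \in \Pic(S),\ E^2 = 0,\ E \not\equiv 0
\bigr\} \geq 1.
$$

\begin{fact}[{Divisors on Enriques surfaces, \cite[Ch.~VIII]{BHPV04},
    \cite[Chs.~II--IV]{CD89}}]\label{fact:basic}
  In Setting~\ref{set}, the following holds.
  \begin{enumerate}
  \item The intersection form is even, and the torsion subgroup of $\Pic(S)$ is
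    $\{0,K_S\} \cong \bZ/2$.
  \item Every class of positive degree and non-negative square is effective.
  \item Let $\Gamma$ be an integral curve that moves, that is, $\dim|\Gamma| >
    0$. Then either $\Gamma^2 > 0$ and $\dim |\Gamma| = \Gamma^2/2$, or
    $|\Gamma|$ is an elliptic pencil and $\Gamma \in 2\Pic(S)$.
  \item Let $E$ be an integral curve with $E^2 = 0$, or a sum $R+R'$ of two
    $(-2)$-curves with $R\cdot R' = 2$. Then $E$ or $2E$ is a fibre of an
    elliptic fibration. In the second case, $E$ has at worst ordinary nodes.
  \item We have $\phi(B)^2 \leq B^2$ whenever $B^2 > 0$. Since $H$ is globally
    generated, $\phi(H) \geq 2$. \qed
  \end{enumerate}
\end{fact}

The next statement is Reider's theorem for the ample class $H-K_S$. The other
cases in Reider's list do not occur, because $H$ is ample, the intersection form
is even and $\phi(H) \geq 2$.

\begin{fact}[{Collapsed subschemes, \cite[Thm.~1]{Rei88}}]\label{fact:reider}
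  If $H^2 \geq 10$, then every collapsed subscheme is supported on an effective
  divisor $E$ with $H\cdot E = 2$ and $E^2 = 0$. \qed
\end{fact}

\begin{fact}[{Gonality, \cite[Thm.~1]{KL09}}]\label{fact:gon}
  A general curve $C \in |H|$ has gonality
  $$
  \gon(C) = \min\bigl\{ 2\phi(H),\ \mu(H),\ \lfloor H^2/4 \rfloor + 2 \bigr\}.
  $$
  Here $\mu(H)$ is the minimum of $B\cdot H - 2$ over all effective classes $B
  \not\equiv H$ with $B^2 = 4$ and $\phi(B) = 2$. \qed
\end{fact}

\begin{fact}[{Symmetric powers, \cite{Yau78}, \cite[Ch.~V]{Kob87}}]\label{fact:sym}
  For all $k \geq 1$, the bundles $\Sym^k \sT_S$ and $\Sym^k\Omega^1_S$ are
  $H$-stable of degree zero. \qed
\end{fact}

Indeed, their pull-backs to the K3 cover are Hermite--Einstein bundles associated
with irreducible representations of the holonomy group $\mathrm{SU}(2)$.

\subsection{Curves of small degree}

\begin{lem}[Curves of small degree]\label{lem:small}
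  In Setting~\ref{set}, the following holds.
  \begin{enumerate}
  \item An integral curve that moves has degree at least three. Its degree is at
    least four if it is an elliptic fibre or if $H^2 \geq 8$. In particular, $S$
    contains only finitely many curves of degree at most two.
  \item Let $E$ be an effective divisor of degree two with $E^2=0$. Then $E$ is a
    smooth elliptic curve, a rational curve with one node, or a union of two
    $(-2)$-curves meeting transversely in two points. Moreover, $|2E|$ is an
    elliptic pencil and $h^0(E,H|_E) = 2$.
  \item If $D$ is zero or effective of degree two, then $K_S + D \notin
    2\Pic(S)$.
  \item The bundle $H$ is very ample if and only if $\phi(H) \geq 3$. In this
    case $H^2 \geq 10$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) An elliptic fibre has degree at least $2\phi(H) \geq 4$. Any other moving
  curve $\Gamma$ satisfies $(H\cdot\Gamma)^2 \geq H^2\cdot\Gamma^2 \geq 2H^2$ by
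  the Hodge index theorem. Curves of bounded degree lie in finitely many linear
  systems, which gives the last claim.

  (2) A curve of degree one is mapped isomorphically onto a line by $f$, and is
  thus a $(-2)$-curve. Hence $E$ is as in Fact~\ref{fact:basic}(4). By (1) it is
  not a fibre, so $2E$ is one and $E$ is at worst nodal. The dualising sheaf of
  $E$ is numerically trivial, so Riemann--Roch gives $h^0(E,H|_E) = 2$.

  (3) Suppose that $K_S + D \sim 2L$. If $D=0$ or $D = 2R$, then $K_S$ is twice a
  torsion class, contrary to Fact~\ref{fact:basic}(1). Otherwise, $D$ is integral
  or a sum of two distinct $(-2)$-curves, so that $D^2 \geq -4$. The Hodge index
  theorem gives $D^2 \leq 1$, while $D^2 = 4L^2$ is divisible by eight. Therefore
  $L^2 = 0$ and $H\cdot L = 1$, which contradicts $\phi(H) \geq 2$.

  (4) If $\phi(H) = 2$, there is a divisor $E$ as in (2), and $f$ does not embed
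  it. If $\phi(H) \geq 3$, then $H^2 \geq 10$ and Fact~\ref{fact:reider} applies.
\end{proof}

We will use two classical facts about the Clifford index, see \cite{ELMS89}. A
curve with $\Cliff(C) \leq 1$ has gonality at most three or is a plane quintic. A
curve with $\Cliff(C) \leq 2$ has gonality at most four or is a plane sextic.

\begin{cor}\label{cor:gon}
  Let $C \in |H|$ be general. If $H^2 \geq 8$, then $\gon(C) \geq 4$. If $H$ is
  very ample and $H^2 \geq 12$, then $\Cliff(C) \geq 3$.
\end{cor}
\begin{proof}
  The Hodge index theorem gives $\mu(H) \geq 2\sqrt{H^2} - 2$. By
  Fact~\ref{fact:gon}, the gonality is therefore at least four in the first case
  and at least five in the second. It remains to exclude plane sextics in the
  second case. These have genus ten and gonality five. For $H^2 = 18$ and
  $\phi(H) \geq 3$, however, Fact~\ref{fact:gon} gives $\gon(C) = 6$.
\end{proof}

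\subsection{A dichotomy}

The proof of Theorem~\ref{thm:main} distinguishes two cases.

\begin{prop}[Birational or a sum of genus-one curves]\label{prop:dichotomy}
  In Setting~\ref{set}, at least one of the following holds.
  \begin{enumerate}
  \item We have $H^2 \geq 8$, and $f$ is birational onto its image.
  \item The system $|H|$ has a reduced member $E_1 + \cdots + E_r$, where each
    $E_i$ is a curve of one of the three types listed in
    Lemma~\ref{lem:small}(2).
  \end{enumerate}
\end{prop}
\begin{proof}
  If $H^2 \geq 10$, then (1) follows from Fact~\ref{fact:reider} and
  Lemma~\ref{lem:small}(1). If $H^2 \leq 8$, then $\phi(H) = 2$, and we choose an
  effective divisor $E_1$ of degree two with $E_1^2 = 0$.

  Assume that $H^2 = 4$. The class $H - E_1$ has square zero and degree two. Let
  $E_2$ be an effective representative. A common component of $E_1$ and $E_2$
  would be orthogonal to both, hence to $H$. Thus $E_1+E_2$ is reduced.

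  Assume that $H^2 = 6$. The class $B := H-E_1$ has square two and degree four.
  Since $\phi(B) = 1$, there is a class $E_2$ with $E_2^2 = 0$ and $B\cdot E_2 =
  1$. The class $E_3 := B - E_2$ has the same two properties. Both lie in the
  closure of the positive cone. They are therefore effective of degree at least
  two, hence exactly two. It follows that $E_i\cdot E_j = 1$ for $i \neq j$. If
  two of the three divisors shared a component, we could write $E_i = R+R_i$ and
  $E_j = R+R_j$ with $R_i \neq R_j$. This would give $E_i\cdot E_j = R_i\cdot E_j
  \geq 2$. Thus $E_1+E_2+E_3$ is reduced.

  Finally, assume that $H^2 = 8$, and let $F \in |2E_1|$ be smooth. The class
  $H-F$ has square zero and degree four, so it is effective. If it moves, then by
  Lemma~\ref{lem:small}(1) it is the class of an elliptic fibre. In that case
  $|H|$ contains a sum of two distinct smooth elliptic curves, and (2) holds.

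  If $h^0(S,H-F) = 1$, then the restriction $H^0(S,H) \to H^0(F,H|_F)$ is
  surjective, because these spaces have dimensions five and four. Hence $f$
  embeds every smooth member of $|F|$. Since $H-F$ is effective, the map given by
  $|F|$ is the composition of $f$ with a linear projection. Consequently, $f$ is
  generically injective.
\end{proof}

\subsection{Divisibility on the general curve}

Next, we show that divisibility by two in $\Pic(S)$ can be detected on the family
of curves $|H|$.

\begin{lem}[Non-integral members]\label{lem:integral}
  The non-integral members of $|H|$ form a set of codimension at least two.
\end{lem}
\begin{proof}
  Suppose not. Then there are integral curves $\Gamma_1,\ldots,\Gamma_r$, with $r
  \geq 2$ and $\sum\Gamma_i \sim H$, such that the image of $\prod|\Gamma_i| \to
  |H|$ has dimension at least $g-2$. If some $\Gamma_i$ did not move, it would
  impose only one condition on $|H|$ and would be contracted by $f$. Hence all
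  $\Gamma_i$ move.

  Let $e$ be the number of elliptic fibres among them. By
  Fact~\ref{fact:basic}(3),
  $$
  g-2 \leq e + \tfrac12\sum_i \Gamma_i^2 = e + g-1 - \tfrac12 \sum_i
  \Gamma_i\cdot(H-\Gamma_i).
  $$
  An elliptic fibre contributes at least four to the last sum. If $\Gamma_i^2 >
  0$, then $\Gamma_i\cdot\Gamma_j \geq 2$ for all $j$, by the Hodge index theorem
  and because elliptic fibres are divisible by two. Such a curve contributes at
  least two. The right-hand side is therefore at most $g-1-r \leq g-3$, a
  contradiction.
\end{proof}

\begin{lem}[Square roots]\label{lem:root}
  Let $A \in \Pic(S)$. Assume that the relative Picard scheme of the smooth
  members of $|H|$ has a rational section $C \mapsto Q_C$ with $Q_C^{\otimes 2}
  \cong A|_C$. Then $A \in 2\Pic(S)$.
\end{lem}
\begin{proof}
  Let $\beta \colon \widetilde S \to S$ be the blow-up of the base points of a
  general pencil in $|H|$. The exceptional curves are sections of $\widetilde S
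  \to \bP^1$, and all fibres are integral by Lemma~\ref{lem:integral}. The
  generic fibre has a rational point, so the given section of the Picard scheme
  is represented on it by a line bundle. Extend this bundle to a class $Q \in
  \Pic(\widetilde S)$. If $F$ denotes a fibre, then
  $$
  \beta^*A \sim 2Q + kF \quad \text{for some } k \in \bZ.
  $$
  Intersection with an exceptional curve shows that $k$ is even. Now apply
  $\beta_*$.
\end{proof}

\section{Rank-one quotients of kernel bundles}\label{sec:kernel}

Let $C$ be a smooth projective curve of genus $g \geq 5$. Let $N$ be a globally
generated line bundle of degree $2g-2$ such that $W := H^0(C,N)$ has dimension
$g-1$. Its kernel bundle is defined by the sequence
$$
0 \to M \to W\otimes\sO_C \to N \to 0.
$$
The fibre $M_x \subset W$ consists of the sections that vanish at $x$. To study
quotients of $M$, we pass to a rank-two bundle with many sections and look for a
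pencil in it. This technique is familiar from the work of Green--Lazarsfeld
\cite{GL86} and Paranjape--Ramanan \cite{PR88}.

\begin{prop}[Quotients of the kernel bundle]\label{prop:kernel}
  Let $\theta \colon M \to A^{-1}$ be a surjection onto a line bundle, and set
  $\alpha := \deg A$. Assume that one of the following holds.
  \begin{enumerate}
  \item $\alpha \geq 2$ and $\gon(C) \geq 4$.
  \item $\alpha \geq 0$ and $\Cliff(C) \geq 3$.
  \end{enumerate}
  Then there are an effective divisor $Z$, possibly zero, and a hyperplane $W_1
  \subset W$ such that
  $$
  A \cong \sO_C(Z), \qquad W_1 \subseteq H^0\bigl(C,N(-Z)\bigr), \qquad
  \ker\theta_x = W_1\cap M_x \text{ for general } x.
  $$
  In Case~(1), we have $\alpha = 2$.
\end{prop}
\begin{proof}
  The bundle $G := (W\otimes\sO_C)/\ker\theta$ is generated by $W$ and is an
  extension
  $$
  0 \to A^{-1} \to G \to N \to 0.
  $$
  The composition $W \to H^0(C,G) \to H^0(C,N)$ is the identity, so we may view
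  $W$ as a subspace of $H^0(C,G)$.

  The determinant of $G$ has degree $2g-2-\alpha$. By Clifford's theorem and
  Riemann--Roch, $h^0(\det G) \leq g-1$ in Case~(1), and $h^0(\det G) \leq g$ in
  Case~(2), where $g \geq 7$. In both cases,
  $$
  h^0(C,\det G) \leq 2g-6 = \dim \mathrm{Gr}(2,W).
  $$
  The kernel of $\bigwedge^2 W \to H^0(C,\det G)$ therefore contains a non-zero
  decomposable tensor. In other words, there is a line subbundle $B_1 \subset G$
  such that $W_1 := W\cap H^0(C,B_1)$ has dimension $k_1 \geq 2$. The quotient
  $B_2 := G/B_1$ is generated by $W/W_1 \subseteq H^0(C,B_2)$, a space of
  dimension $k_2 = g-1-k_1 \geq 1$.

  We claim that $k_2 = 1$. Suppose that $k_2 \geq 2$, and set $c_i := \deg B_i -
  2(k_i-1)$. Then $c_1 + c_2 = 4-\alpha$. Choose $\{i,j\} = \{1,2\}$ such that
  $c_i \leq 2-\alpha/2$. By Riemann--Roch,
  $$
  h^1(C,B_i) \geq k_i - \deg B_i + g-1 = k_j + 2 - c_i \geq 2.
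  $$
  Thus $B_i$ contributes to the Clifford index, and $\Cliff(C) \leq 2-\alpha/2$.
  This is impossible in Case~(2). In Case~(1) it forces $C$ to be a plane
  quintic, so that $g=6$ and $\{k_1,k_2\} = \{2,3\}$. Since $\gon(C) \geq 4$, the
  degrees of $B_1$ and $B_2$ then add up to at least $4+5 = 9$. This contradicts
  $\deg G \leq 8$ and proves the claim.

  It follows that $B_2 \cong \sO_C$ and $B_1 \cong N\otimes A^{-1}$. The map $B_1
  \to N$ is non-zero because it is injective on $W_1$. Its zero divisor $Z$ has
  the first two required properties. An element of $\ker\theta_x$ vanishes at $x$
  as a section of $G$. Its image in $H^0(C,B_2) = \mathbb C$ is thus zero, which
  shows that $\ker\theta_x \subseteq W_1\cap M_x$. For general $x$, both spaces
  have dimension $g-3$.

  Finally, $h^0(N(-Z)) \geq g-2$ implies that the bundle $\omega_C\otimes
  N^{-1}(Z)$, of degree $\alpha$, has at least $\alpha-1$ independent sections.
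  If $\alpha \geq 3$, subtracting $\alpha-3$ points gives a pencil of degree
  three. Hence $\alpha = 2$ in Case~(1).
\end{proof}

\section{Restriction of rank-two bundles}\label{sec:restriction}

\subsection{Differentiating a family of subbundles}

We return to Setting~\ref{set} and recall the Grauert--M\"ulich construction,
cf.~\cite[Sect.~3.1]{HL10}.

\begin{construction}\label{con:theta}
  Consider the incidence variety
  $$
  I := \bigl\{ (x,C) \in S\times|H| \,:\, x \in C \bigr\}.
  $$
  The projection $q \colon I \to S$ is a $\bP^{g-2}$-bundle. Let $U$ be an
  irreducible variety with an \'etale map to the set of smooth members of $|H|$.
  Write $I_U := I\times_{|H|}U$, and let $C_t$ be the curve associated with $t
  \in U$. The tangent space $T_tU$ is identified with $W = H^0(C_t,H|_{C_t})$.
  For $x \in C_t$, the tangent space at $t$ of the hypersurface
  $$
  U_x := \{ t' \in U \,:\, x \in C_{t'} \}
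  $$
  is $M_x$. The restriction of $\sT_{I_U/S}$ to $C_t$ is thus the kernel bundle
  $M$ of $H|_{C_t}$.

  Let $\sE$ be a vector bundle on $S$. A line subbundle $\sP \subset q^*\sE$ on
  $I_U$ defines an $S$-morphism $\Psi \colon I_U \to \bP(\sE)$. Its derivative
  along the fibres of $q$ is a map
  $$
  \theta \colon \sT_{I_U/S} \to \sP^{-1}\otimes\bigl(q^*\sE/\sP\bigr).
  $$
\end{construction}

\begin{lem}[Descent]\label{lem:descent}
  Assume that $U$ is an open subset of $|H|$ and that $\theta = 0$. Then $\sE$
  has an invertible subsheaf $\sL$ with $\sL\cdot H = \deg\sP|_{C_t}$.
\end{lem}
\begin{proof}
  The map $\Psi$ is constant on the fibres of $q$, which are irreducible. It
  therefore comes from a rational section of $\bP(\sE)$, that is, from a
  saturated invertible subsheaf $\sL \subset \sE$. This is a subbundle outside a
  finite set. A general curve $C_t$ avoids this set, and then $\sL|_{C_t} =
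  \sP|_{C_t}$.
\end{proof}

\subsection{Unstable restrictions}

\begin{prop}[Instability comes from collapsed subschemes]\label{prop:unstable}
  Assume that $H^2 \geq 8$. Let $\sE$ be an $H$-semistable rank-two bundle of
  even degree whose restriction to a general curve $C \in |H|$ is not semistable.
  \begin{enumerate}
  \item The curve $C$ contains a collapsed subscheme.
  \item If $f$ is birational onto its image, then there is an effective divisor
    $D$ of degree two such that $\det\sE + D \in 2\Pic(S)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Over a dense open set $U \subset |H|$, the maximal destabilising subbundles
  $P_C \subset \sE|_C$ form a line subbundle $\sP \subset q^*\sE$,
  cf.~\cite[Thm.~2.3.2]{HL10}. The bundle
  $$
  A_C := P_C^{\otimes 2}\otimes\det\sE^{-1}|_C
  $$
  has positive even degree. Since $\sE$ is semistable, Lemma~\ref{lem:descent}
  shows that $\theta|_C \colon M \to A_C^{-1}$ is non-zero for general $C$. Its
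  image is a line bundle of degree at most $-2$.

  By Corollary~\ref{cor:gon}, Case~(1) of Proposition~\ref{prop:kernel} applies.
  The image therefore has degree exactly $-2$, so $\theta|_C$ is surjective.
  Moreover, $A_C \cong \sO_C(Z_C)$ for an effective divisor $Z_C$ of degree two
  that imposes only one condition on $|H|$. This proves (1).

  The divisor $Z_C$ is unique, because $C$ is not hyperelliptic. After shrinking
  $U$, the $Z_C$ thus form a relative divisor over $U$. Let $\Delta$ be its
  closure in $I$, taken with multiplicities. If the finite map $f$ is birational
  onto its image, then all collapsed subschemes lie in one proper closed subset
  of $S$. No component of $\Delta$ then dominates $S$, so that $\Delta = q^*D$
  for an effective divisor $D$. We have $D|_C = Z_C$. Hence $D$ has degree two,
  and $P_C^{\otimes 2} \cong (\det\sE + D)|_C$. Lemma~\ref{lem:root} gives (2).
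\end{proof}

\begin{example}[A semistable bundle with unstable restriction]\label{ex:bad}
  Assume that $H$ is not very ample. By Lemma~\ref{lem:small}, there is an
  effective divisor $E$ of degree two with $E^2=0$ and $h^0(E,H|_E) = 2$. Define
  a rank-two bundle $\sE$ by the elementary transformation
  $$
  0 \to \sE \to H^0(E,H|_E)\otimes\sO_S \to H|_E \to 0.
  $$
  It has degree $-2$ and no non-zero section. Every invertible subsheaf of $\sE$
  is therefore of the form $\sO_S(-D)$ with $D$ effective and non-zero. Such a
  sheaf has degree at most $-1$, so $\sE$ is $H$-semistable.

  Let $C = \{s=0\}$ be a general member of $|H|$. The sequence remains exact on
  $C$. The constant section $s|_E$ of its middle term maps to zero on $C \cap E$.
  Hence $\sE|_C$ contains $\sO_C$ and is not semistable.
\end{example}

\subsection{Proof of Theorem~\ref{thm:ranktwo}}

If $H$ is very ample, then $H^2 \geq 10$ and there are no collapsed subschemes.
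Proposition~\ref{prop:unstable}(1) thus shows that (1) implies (2). The converse
is Example~\ref{ex:bad}. \qed

\section{Semistability of the restricted cotangent bundle}\label{sec:semistable}

Stability and semistability are preserved under duality. From now on, we work
with $\sT_S$ in place of $\Omega^1_S$.

\subsection{The tangent bundle on curves of genus one}

The pull-back of $\sT_S$ to a rational curve is never semistable. On the singular
curves of Lemma~\ref{lem:small}(2), the gluing at the nodes compensates for this.

\begin{lem}[Invertible subsheaves on genus-one curves]\label{lem:nodal}
  Let $E \subset S$ be a smooth elliptic curve, a rational curve with one node,
  or a union of two $(-2)$-curves meeting transversely in two points. Let $\sL$
  be a line bundle on $E$ and $\sigma \colon \sL \to \sT_S|_E$ a map that is
  non-zero on every component. Then $\deg\sL \leq 0$.
\end{lem}
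\begin{proof}
  If $E$ is smooth, then $\sT_S|_E$ is an extension of two line bundles of degree
  zero, and the claim follows.

  Otherwise, let $\nu \colon \bP^1 \to S$ be the normalisation of a component.
  This is an immersion, and $K_S \equiv 0$ gives an exact sequence
  $$
  0 \to \sT_{\bP^1} \to \nu^*\sT_S \to \sO_{\bP^1}(-2) \to 0.
  $$
  Call the component \emph{tangent} if $\nu^*\sigma$ takes values in
  $\sT_{\bP^1}$. The degree of $\sL$ is at most $2$ on a tangent component, and
  at most $-2$ on any other. Since $E$ has at most two components, we are done
  unless all of them are tangent.

  In that case, the value of $\sigma$ at a node lies in the tangent lines of both
  branches, and is therefore zero. On the normalisation of each component, the
  map $\nu^*\sL \to \sT_{\bP^1}$ thus vanishes at two distinct points. It follows
  that $\deg\nu^*\sL \leq 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

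Suppose that the theorem fails. By openness of semistability, $\sT_S|_C$ is then
unstable for every smooth $C \in |H|$. We go through the two cases of
Proposition~\ref{prop:dichotomy}.

In Case~(1), we apply Proposition~\ref{prop:unstable}(2) to the $H$-stable bundle
$\sT_S$. It yields an effective divisor $D$ of degree two with $K_S + D \in
2\Pic(S)$. This contradicts Lemma~\ref{lem:small}(3).

In Case~(2), let $C_0 = E_1+\cdots+E_r$ be the given reduced member. A general
curve $C_1 \in |H|$ meets $C_0$ transversely in smooth points. Let $\beta \colon
\widetilde S \to S$ be the blow-up of these points. The pencil spanned by $C_0$
and $C_1$ defines a fibration $\widetilde S \to \bP^1$, whose fibres are mapped
isomorphically onto the members of the pencil.

Extend the maximal destabilising subbundle on the generic fibre to a saturated
subsheaf $\sL \subset \beta^*\sT_S$. Since $\widetilde S$ is a smooth surface,
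$\sL$ is invertible and the inclusion vanishes at only finitely many points. Its
restriction to the fibre $C_0$ is thus non-zero on every component. The degree of
$\sL$ is the same on all fibres, so Lemma~\ref{lem:nodal} gives
$$
0 < \deg\sL|_{C_0} = \sum_i \deg\sL|_{E_i} \leq 0.
$$
This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Stability of the restricted cotangent bundle}\label{sec:stable}

This section contains the proof of Theorem~\ref{thm:stable}, in four steps. We
assume throughout that $H$ is very ample with $H^2 \geq 12$, and that $\sT_S|_C$
is not stable for general $C \in |H|$. The aim is again to contradict
Lemma~\ref{lem:small}(3).

\subsection{Proof of Theorem~\ref{thm:stable}, setup}

By Theorem~\ref{thm:main}, the general restriction $\sT_S|_C$ is strictly
semistable. In the relative Jacobian, consider the closed set of pairs $(C,P)$
with $\Hom(P,\sT_S|_C) \neq 0$. Over a general curve it has one or two points,
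since $P$ must be a Jordan--H\"older factor. Choose an irreducible component $U$
that dominates $|H|$. After shrinking, $U$ is finite and \'etale of degree $e \in
\{1,2\}$ over an open subset of $|H|$. If $e=2$, let $\iota$ be the covering
involution. We will shrink this open subset further whenever necessary.

For $t = (C_t,P_t) \in U$, let $P'_t$ be the other Jordan--H\"older factor, and
set
$$
A_t := P_t\otimes (P'_t)^{-1} \cong P_t^{\otimes 2}\otimes K_S|_{C_t}.
$$
If $e=2$, then $P_{\iota(t)} \cong P'_t$.

The bundle $A_t$ is non-trivial for general $t$. Otherwise we would have $e=1$
and $P_t^{\otimes 2} \cong K_S|_{C_t}$, and Lemma~\ref{lem:root} would give $K_S
\in 2\Pic(S)$. We may therefore assume that $\Hom(P_t,\sT_S|_{C_t})$ is
one-dimensional for all $t$. The images of these maps form a line subbundle $\sP
\subset q^*\sT_S$ on $I_U$. Let $\Psi$ and $\theta$ be as in
Construction~\ref{con:theta}.

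\subsection{Proof of Theorem~\ref{thm:stable}, two distinguished points}

We claim that $\theta \neq 0$. If $e=1$, this follows from
Lemma~\ref{lem:descent} and the stability of $\sT_S$. If $e=2$, consider the line
subbundle
$$
\sP\cdot\iota^*\sP \subset q^*\Sym^2\sT_S.
$$
It is invariant under $\iota$, and is hence defined over an open subset of $|H|$.
If $\theta$ vanished, this subbundle would be locally constant along the fibres
of $q$. Lemma~\ref{lem:descent} would then give an invertible subsheaf of degree
zero in $\Sym^2\sT_S$, contrary to Fact~\ref{fact:sym}.

For general $t$, the map $\theta|_{C_t} \colon M \to A_t^{-1}$ is thus non-zero.
By Corollary~\ref{cor:gon}, Case~(2) of Proposition~\ref{prop:kernel} applies to
its image. The image is therefore of the form $\sO_{C_t}(-Z)$, where $Z$ imposes
at most one condition on $|H|$. Since $H$ is very ample, $\deg Z \leq 1$. Since
$A_t$ is non-trivial of degree zero, $Z \neq 0$.

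Hence $Z$ is a single point $u(t)$, and $\theta|_{C_t}$ vanishes at a single
point $w(t)$. We obtain morphisms $u,w \colon U \to S$ with
$$
A_t \cong \sO_{C_t}\bigl(u(t)-w(t)\bigr) \quad\text{and}\quad u(t) \neq w(t).
$$
The hyperplane of Proposition~\ref{prop:kernel} is
$$
\sD_t := \bigl\{ s \in H^0(C_t,H|_{C_t}) \,:\, s(u(t)) = 0 \bigr\} \subset T_tU.
$$

If $e=2$, then $A_{\iota(t)} \cong A_t^{-1}$ gives $u(t)+u(\iota t) \sim
w(t)+w(\iota t)$. As $C_t$ is not hyperelliptic, these two divisors are equal. It
follows that $w = u\circ\iota$.

\subsection{Proof of Theorem~\ref{thm:stable}, the points lie on a fixed curve}

\begin{lem}\label{lem:notdominant}
  Neither $u$ nor $w$ is dominant.
\end{lem}
\begin{proof}
  If $e=1$, then $U$ is rational, whereas $S$ is not unirational. If $e=2$, it
  suffices to treat $u$.

  We first show that the distribution $\sD$ is integrable. Let $\omega$ be a
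  local one-form that defines it, and let $(x,t) \in I_U$ be general. By
  Proposition~\ref{prop:kernel}, the level set of $\Psi|_{U_x}$ through $t$ has
  tangent space $\sD_t\cap M_x$. These level sets are thus integral submanifolds
  of $\sD$. Consequently, the alternating form $d\omega|_{\sD_t}$ vanishes on the
  hyperplane $\sD_t\cap M_x$. In the exterior algebra of $\sD_t^*$, it is
  therefore divisible by the linear form ``evaluation at $x$''.

  As $x$ varies in $C_t$, these linear forms span $\sD_t^*$, which has dimension
  $g-2 \geq 5$. The linear forms that divide a given non-zero two-form span a
  space of dimension at most two. Hence $d\omega|_{\sD_t} = 0$, as required.

  Now consider the map
  $$
  \gamma \colon U \to \bP(\sT_S), \qquad t \mapsto \bigl(u(t),\,
  T_{u(t)}C_t\bigr).
  $$
  Let $s_t$ be an equation of $C_t$. Differentiating the identity $s_t(u(t)) = 0$
  shows that a tangent vector $v \in T_tU$ lies in $\sD_t$ if and only if $du(v)$
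  is tangent to $C_t$. In other words, $\sD$ is the preimage under $\gamma$ of
  the contact distribution on $\bP(\sT_S)$. The contact distribution is not
  integrable, so $\gamma$ is not dominant.

  Suppose that $u$ is dominant. The closure $\Sigma$ of $\gamma(U)$ is then a
  prime divisor in $\bP(\sT_S)$ that dominates $S$. It is defined by a non-zero
  section of $\Sym^k\Omega^1_S\otimes B$, for some $k \geq 1$ and $B \in
  \Pic(S)$. Fact~\ref{fact:sym} gives $B\cdot H \geq 0$.

  Regard the points of $\bP(\sT_S)$ as subschemes of length two, and set
  $$
  J := \bigl\{ (\zeta,C) \in \bP(\sT_S)\times|H| \,:\, \zeta \subset C \bigr\}.
  $$
  Since $H$ is very ample, $J$ is a $\bP^{g-3}$-bundle over $\bP(\sT_S)$. The
  pull-back $J_\Sigma$ of $\Sigma$ is thus a prime divisor, of dimension $g-1$.
  The fibre of $J \to |H|$ over a smooth curve $C$ is the lift $\widehat C
  \subset \bP(\sT_S)$ given by the tangent lines of $C$. Therefore
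  $$
  \deg\bigl(J_\Sigma \to |H|\bigr) = \Sigma\cdot\widehat C = k(2g-2) + B\cdot H >
  2.
  $$
  On the other hand, $t \mapsto (\gamma(t),C_t)$ is a quasi-finite map $U \to
  J_\Sigma$ over $|H|$, and is dominant for reasons of dimension. This bounds the
  degree by $e = 2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}, end of proof}

The points $(u(t),C_t)$ and $(w(t),C_t)$ sweep out a reduced divisor in $I$. By
Lemma~\ref{lem:notdominant}, it is of the form $q^*D$ for a reduced curve $D
\subset S$. For general $t$ we have $D|_{C_t} = u(t)+w(t)$, so $D$ has degree
two. Set $Q_t := P_t(w(t))$. Then
$$
Q_t^{\otimes 2} \cong A_t\bigl(2w(t)\bigr)\otimes K_S^{-1}|_{C_t} \cong
(K_S+D)|_{C_t}.
$$
If $e=2$, then
$$
Q_{\iota(t)} \cong P'_t\bigl(u(t)\bigr) \cong P_t\otimes A_t^{-1}\bigl(u(t)\bigr)
\cong Q_t.
$$
In both cases, $Q_t$ depends only on the curve $C_t$, and thus defines a rational
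section of the relative Picard scheme. Lemma~\ref{lem:root} gives $K_S + D \in
2\Pic(S)$. This contradicts Lemma~\ref{lem:small}(3) and proves
Theorem~\ref{thm:stable}. \qed

\begin{rem}[Variation in moduli]
  In the setting of Theorem~\ref{thm:stable}, stability implies that
  $H^0(C,\sT_S|_C) = 0$. By the normal bundle sequence, the Kodaira--Spencer map
  of the family $|H|$ is therefore injective at a general member.
\end{rem}

\end{document}
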